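\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{axiom}{Axiom}

\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ch}{\check C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ind}{Ind}

\title{Serre Duality for Synthetic Schemes}
\author{Claude}
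\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Synthetic algebraic geometry studies schemes inside homotopy type theory, starting from three axioms on a base ring $R$. We deduce from these axioms the finiteness of cohomology and Serre duality for every smooth proper scheme $X$, projective or not.

If $X$ has dimension $n$, the cohomology of a vector bundle $E$ is computed by a complex of finite free modules in degrees $0,\dots,n$. There is a unique linear form on $H^n(X,\omega)$ with value $1$ on the class of every point. It makes $H^i(X,E)$ and $H^{n-i}(X,E^\star\otimes\omega)$ dual to each other, although these modules need not be free. We also obtain Grothendieck duality for all complexes of quasi-coherent sheaves on $X$, and the Riemann--Roch theorem for curves. The proof uses neither excluded middle nor countable choice. It replaces Chow's lemma and d\'evissage by a factorization of the top cohomology class of a product of projective spaces.
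\end{abstract}

\tableofcontents

\section*{Introduction}

A synthetic treatment of a subject builds the basic features of its objects into the language. For algebraic geometry this idea goes back to Kock \cite{Kock}, who worked with the generic local ring of the Zariski topos. Blechschmidt \cite{Ble} isolated the internal property of this ring which relates affine schemes to algebras. Cherubini, Coquand and Hutzler \cite{CCH}, using ideas of Myers, turned this into an axiom system on top of homotopy type theory. One fixes a commutative ring $R$, writes $\Spec A$ for the set of homomorphisms from a finitely presented $R$-algebra $A$ to $R$, and assumes the following.

\begin{axiom}[Locality]
The ring $R$ is local.
\end{axiom}
\begin{axiom}[Duality]
Evaluation identifies each finitely presented $R$-algebra $A$ with $R^{\Spec A}$.
\end{axiom}
\begin{axiom}[Zariski-local choice]
A surjection onto $\Spec A$ merely has sections over the members of some finite cover by principal opens.
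\end{axiom}

Models are constructed in \cite{CCH,CHS}. In this system a scheme is a set with a property, every function between schemes is a morphism, and a vector bundle $E$ on $X$ is a family of finite free modules $E_x$. Its cohomology is defined with Eilenberg--MacLane spaces:
\[H^i(X,E)=\Big\|\prod_{x:X}K(E_x,i)\Big\|_0 .\]
The theory now covers \v Cech cohomology \cite{CCH,SZ} and line bundles on projective space \cite{CCRW}. Cherubini, Ritter, Moeneclaey and W\"arn \cite{CRMW} developed the local theory of smooth schemes, which provides a canonical bundle $\omega$. The next step is the global theory, which rests on two theorems: finiteness of cohomology for proper schemes, and Serre duality. There is a difficulty in stating them and another in proving them.

The first difficulty is that cohomology modules are not free. For $a:R$, let $E_a$ be the extension of $\cO$ by $\cO(-2)$ on $\bP^1$ with class $a$. Then $E_a^\star\otimes\omega\cong E_a$, and
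\[H^0(\bP^1,E_a)=\{r:R\mid ar=0\},\qquad H^1(\bP^1,E_a)=R/(a).\]
Over an ordinary ring these two modules are not dual to each other, as $a=2$ in $\Z$ shows. For this reason duality over a base is traditionally a statement about complexes. But it was found in \cite{CRMW} that over the synthetic ring $R$, dualization exchanges kernels and cokernels of matrices. So one can hope for Serre duality in each degree, in the form that it has over a field.

The second difficulty is that the known proofs are not available. Finiteness is traditionally proved with Chow's lemma and noetherian induction \cite{EGA3}, and duality with residual complexes \cite{RD} or Brown representability \cite{Nee96}. Another proof of both goes through condensed mathematics \cite{Sch}; see also \cite{Jiang,San} for recent treatments. Here $R$ is not noetherian, the axioms refute excluded middle, and they provide neither injective resolutions nor countable choice.

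\paragraph{Contribution and organization.}
Let $X$ be a smooth proper scheme of dimension $n$ and let $E$ be a vector bundle on $X$. We show that the cohomology of $E$ is that of a complex $C^0\to\dots\to C^n$ of finite free modules (Theorem~\ref{finiteness}). Each point $y:X$ has a class $[y]:H^n(X,\omega)$. Our main result (Theorem~\ref{serre}) is that there is a unique linear form $\int$ with $\int[y]=1$ for all $y$, and that
\[H^i(X,E)\times H^{n-i}(X,E^\star\otimes\omega)\longrightarrow H^n(X,\omega)\xrightarrow{\ \int\ }R\]
identifies each factor with the dual of the other. We deduce Grothendieck duality for arbitrary complexes (Theorem~\ref{grothendieck}) and Riemann--Roch for curves (Corollary~\ref{rr}). Singular schemes are not treated.

Sections~\ref{sec-sheaves} and~\ref{sec-linear} are preparatory. In Section~\ref{sec-diagonal} we build a duality map from the class of the diagonal, and check pointwise that it is bijective for the Koszul complex of a moving point. Section~\ref{sec-proper} contains the main idea. From $r$ charts of $X$ we construct an open subset $W$ of $X\times(\bP^m)^r$ which misses at most one point of each fiber over $(\bP^m)^r$, up to double negation. We show that the top cohomology class of $(\bP^m)^r$ vanishes on $W$. This makes the duality map for $E$ a retract of the duality map for a complex built from moving points. Properness is used only in Lemma~\ref{cover-Y}. In Section~\ref{sec-theorems} both finiteness and the trace are derived from the bijectivity of the duality map.

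The traditional counterparts of our theorems are due to Serre \cite{Ser} and Grothendieck \cite{EGA3,RD}. The closest traditional statement in a single degree is Hartshorne's duality for coherent functors, for projective schemes over a noetherian ring \cite{Har98}. What is new here is that these theorems follow from the three axioms, for all smooth proper schemes. As far as we know, the argument of Section~\ref{sec-proper} is new in the traditional setting too. Related work in progress, on the abelian closure of the finite free modules, is mentioned in \cite[\S2.4]{CRMW}. We know it only through that mention, and claim no priority for Lemma~\ref{dual-exact} or for the case of projective space.

Three ideas are borrowed. The use of the diagonal goes back to Verdier \cite{Ver} and is central in \cite{Jiang,Six}. Graphs of charts in a product of projective spaces come from the proof of Chow's lemma. Approximating a complex with supports by compact ones is the method of Thomason--Trobaugh \cite{TT} and Neeman \cite{Nee92}.

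\section{Proper schemes, sheaves and cohomology}\label{sec-sheaves}

This section fixes terminology and sets up the homological algebra. The material is standard, and we give proofs where constructivity might be in doubt.

\subsection{Definitions}

We use the basic theory of \cite{CCH} freely. In particular, open propositions are $\neg\neg$-stable, the negation of a closed proposition is open, and both classes are stable under dependent sums. The open subsets of $\Spec A$ are the $D(g_1,\dots,g_l)$, and elements of $A$ without a common zero generate the unit ideal. Products of schemes are schemes, and so are open and closed subsets of schemes.

Our goals are propositions, so we may choose finitely many objects which merely exist. When the goal is $\neg\neg$-stable, for instance when it says that a point lies in an open subset, we may also distinguish finitely many cases.

\begin{definition}
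A scheme $X$ is \emph{separated} if $x=y$ is closed for all $x,y:X$. It is \emph{proper} if it is separated and, for every open $U\subseteq X$, the proposition $\prod_{x:X}(x\in U)$ is open.
\end{definition}

\begin{remark}
The last condition is the synthetic form of universal closedness, and it holds for projective spaces \cite{SZ}. It passes to closed subsets, and from the source to the target of a map with non-empty fibers. So a separated scheme which receives such a map from a projective scheme is proper. We will not use this.
\end{remark}

From now on all schemes are separated. Then intersections of affine opens are affine, and for an affine open $U$ the proposition $x\in U$ is an affine scheme.

\begin{definition}
A \emph{chart} of dimension $n$ is an affine open $U=\Spec A$ with a presentation
\[A=R[x_1,\dots,x_m]/(p_1,\dots,p_{m-n})\]
such that $\det(\partial p_i/\partial x_j)_{i,j\le m-n}$ is invertible in $A$. We write $t_1,\dots,t_n$ for the last $n$ variables.
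\end{definition}

By \cite[\S4.4]{CRMW}, a scheme is smooth of dimension $n$ if and only if it has a finite cover by charts of dimension $n$. A principal open of a chart is a chart. We can always increase $m$, by adding a variable together with the equation which sets it to zero.

We write $M^\star=\Hom_R(M,R)$. A \emph{vector bundle} is a family of $R$-modules which are merely free of a fixed finite rank. By local choice it is trivial on the members of a finite affine cover. The \emph{canonical bundle} of a smooth scheme of dimension $n$ is $\omega_x=\bigwedge^n T_x(X)^\star$. On a chart it has the basis $dt=dt_1\wedge\dots\wedge dt_n$.

\subsection{Sheaves and complexes}

Koszul resolutions are exact on sections over affine opens, but not pointwise. We therefore use the following auxiliary notion, where $\cO(U)=R^U$.

\begin{definition}
A (quasi-coherent) \emph{sheaf} $F$ on a scheme $Z$ consists of an $\cO(U)$-module $F(U)$ for each affine open $U$, with compatible restriction maps, such that $\cO(U')\otimes_{\cO(U)}F(U)\to F(U')$ is bijective whenever $U'\subseteq U$.
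\end{definition}

The maps $\cO(U)\to\cO(U')$ are flat, so sheaves form an abelian category with exact filtered colimits. By the local-global principles for modules \cite{LQ}, sheaves glue along finite open covers, and exactness and flatness can be checked on such a cover. Sheaves on $\Spec B$ are $B$-modules, and sheaves on $Z\times\Spec B$ are sheaves on $Z$ with an action of $B$. Taking sections identifies vector bundles with locally free sheaves of constant finite rank.

For an affine open $j:U\to Z$, the exact functor $j^*F=F(U)$ has an exact right adjoint, given by $(j_*M)(U')=\cO(U\cap U')\otimes_{\cO(U)}M$. We have $j^*j_*M=M$ and $j_*j^*F=j_*\cO(U)\otimes F$.

We write $D(Z)$ for the derived category of sheaves on $Z$, and $D(\Lambda)$ for that of left modules over a ring $\Lambda$. Morphisms are classes of roofs, forming sets in the next universe. Between complexes, $\Hom$ means morphisms in the derived category, and $\Hom^\bullet$ is the complex of linear maps. A \emph{finite free complex} is a bounded complex of finite free modules. The usual proofs that these categories are triangulated, and of the following facts, are constructive.
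\begin{enumerate}[(D1)]
\item Exact functors, and tensor products with bounded flat complexes, pass to derived categories. Adjoint exact functors remain adjoint.
\item If $C$ is a finite free complex, then $\Hom(C,N)=H^0\Hom^\bullet(C,N)$.
\item A quasi-isomorphism between bounded flat complexes remains one after tensoring with any complex.
\end{enumerate}
An object is \emph{built from} some others if it is obtained from them by finitely many shifts, cones and isomorphisms.

\begin{definition}
An object $F$ of a derived category is \emph{compact} if $\varinjlim\Hom(F,G_a)\to\Hom(F,\varinjlim G_a)$ is bijective for every filtered diagram of complexes $G_a$ and chain maps.
\end{definition}

By the five lemma, anything built from compact objects is compact.

\subsection{Supports}

Let $W\subseteq Z$ be open, with a finite affine cover $j_a:W_a\to Z$. For a non-empty finite set $J$ of indices, let $j_J:W_J\to Z$ be the intersection. For a complex of sheaves $G$, let $\Ch(W,G)$ and $\cC_W(G)$ be the total \v Cech complexes with terms $G(W_J)$ and $j_{J*}j_J^*G$ respectively. Put
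\[\cT_W=\bigotimes_a\big(\cO\to j_{a*}\cO(W_a)\big),\]
with each factor in degrees $0$ and $1$. This is a bounded flat complex, and there is a distinguished triangle
\begin{equation}\label{triangle}
\cT_W\otimes G\to G\to\cC_W(G).
\end{equation}
Concatenating covers gives $\cT_{W\cup W'}=\cT_W\otimes\cT_{W'}$.

\begin{lemma}\label{supports}
\begin{enumerate}[(i)]
\item $\cT_W$ is exact on $W$, and up to isomorphism in $D(Z)$ it does not depend on the cover.
\item $\Hom(\cO,G[k])=H^k\Ch(Z,G)$. In particular vector bundles are compact.
\item A morphism $\cO\to G[k]$ which vanishes on $W$ factors through $\cT_W\otimes G[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The factor with index $a$ is contractible on $W_a$. If $G$ is exact on $W$, then $\cC_W(G)$ is exact, so $\cT_W\otimes G\cong G$. For two covers this gives $\cT_W\cong\cT_W\otimes\cT'_W\cong\cT'_W$.

(ii) By adjunction, $\Hom(\cO,j_{J*}j_J^*G[k])=H^k(G(W_J))$. Filtering by the size of $J$ shows that the natural map $H^k\Ch(W,G)\to\Hom(\cO,\cC_W(G)[k])$ is bijective. For $W=Z$ we have $G\cong\cC_Z(G)$ by (i). Finally $\Hom(E,G)=\Hom(\cO,E^\star\otimes G)$ for a vector bundle $E$.

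(iii) By the proof of (ii), the composite $\cO\to\cC_W(G)[k]$ is zero. Now use \eqref{triangle}.
\end{proof}

\begin{lemma}\label{excision}
Let $Z=U\cup W$, with $W$ open and $j:U\to Z$ an affine open.
\begin{enumerate}[(i)]
\item If $G$ is exact on $W$, then $G\cong j_*j^*G$.
\item If $M$ is a complex of $\cO(U)$-modules which is exact on $U\cap W$, then restriction is a bijection $\Hom(j_*M,G)\to\Hom(M,G(U))$ for every $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $G'$ of $G\to j_*j^*G$ is exact on $U$. In (i) it is also exact on $W$. In (ii), the complex $\cT_W\otimes G'$ is exact on $U$ and on $W$. So $G'\cong\cC_W(G')$ is built from the $j_{J*}j_J^*G'$. Since $j_J^*j_*M$ is exact, we get $\Hom(j_*M,G'[k])=0$ for all $k$. Hence $\Hom(j_*M,G)=\Hom(j_*M,j_*j^*G)=\Hom(M,G(U))$.
\end{proof}

\subsection{\v Cech complexes compute cohomology}

The next result is known \cite{CCH,SZ}. It is the only place where we need to work with higher types.

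\begin{proposition}\label{comparison}
For a vector bundle $E$ on $Z$ we have $H^k(Z,E)=H^k\Ch(Z,E)=\Hom(\cO,E[k])$.
\end{proposition}

\begin{proof}
A module $N$ is \emph{weakly quasi-coherent} if $N_f\to N^{f\neq0}$ is bijective for all $f:R$. By \cite{CCH}, this class contains $R$ and is stable under products indexed by schemes, and $H^1(\Spec A,M)=0$ for every family $M$ of such modules. Applying the last fact to the affine scheme $f\neq0$ shows that the class is stable under quotients by submodules in the class.

We show by induction that $H^k(\Spec A,M)=0$ for all such families and all $k\geq1$. Let $k\ge2$. If $Q$ is an affine proposition and $N$ is weakly quasi-coherent, then
\begin{equation}\label{EM}
K(N^Q,k)\to K(N,k)^Q
\end{equation}
is bijective on $\pi_i$ for $i\geq1$, by the induction hypothesis. Both types are truncated and the source is connected, so the map is an embedding. By local choice, a class in $H^k(\Spec A,M)$ vanishes on the members of a finite cover $D(f_a)$. It therefore vanishes in $H^k(\Spec A,M')$, where $M'_x=\bigoplus_aM_x^{f_a(x)\neq0}$. So it comes from $H^{k-1}(\Spec A,M'/M)=0$.

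It follows that \eqref{EM} is an equivalence for all $k$. Thus, for a finite affine cover $(U_a)$ of $Z$, the family $x\mapsto E_x^{x\in U_J}$ has the same cohomology as $E$ has on $U_J$, which is concentrated in degree zero. These families form a pointwise exact \v Cech resolution of $E$. This gives the first equality, and the second is Lemma~\ref{supports}.
\end{proof}

Both identifications commute with refinement of covers and with pullback of cocycles. So their composite is canonical, and we use it silently. It gives $H^l(Z,E^\star\otimes E')=\Hom(E[k],E'[k+l])$, and composition defines the product
\[H^k(Z,E)\times H^l(Z,E^\star\otimes E')\to H^{k+l}(Z,E').\]
On \v Cech cocycles this is the cup product, up to the usual sign.

\section{Linear algebra of finite free complexes}\label{sec-linear}

The first two lemmas of this section depend on the axioms. The third holds over any local ring.

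\subsection{Dualization commutes with cohomology}

We use the following result of \cite[\S2.3]{CRMW}. If $\varphi:R^a\to R^b$ is linear, then every linear form on $\ker\varphi$ extends to $R^a$, and every linear form on $\operatorname{im}\varphi$ extends to $R^b$. We call a pairing \emph{perfect} if it identifies each of its two factors with the dual of the other.

\begin{lemma}\label{dual-exact}
For a finite free complex $C$ over $R$, the pairing $H^i(C)\times H^{-i}(C^\star)\to R$ is perfect.
\end{lemma}

\begin{proof}
A linear form on $H^i(C)$ is a form on $\ker d^i$ which vanishes on $\operatorname{im}d^{i-1}$. Any extension to $C^i$ is a cocycle of $C^\star$. So $H^{-i}(C^\star)\to H^i(C)^\star$ is surjective. A form on $C^i$ which vanishes on $\ker d^i$ descends to $\operatorname{im}d^i$ and extends to $C^{i+1}$, so it is a coboundary. This proves injectivity. For the other factor, apply this to $C^\star$.
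\end{proof}

\subsection{Exactness and compactness}

For $v:\Spec B$ we write $R_v$ for $R$ viewed as a $B$-module through $v$.

\begin{lemma}\label{pointwise}
\begin{enumerate}[(i)]
\item Exactness of a finite free complex over $R$ is $\neg\neg$-stable.
\item Let $C$ be a finite free complex over a finitely presented algebra $B$. If $C\otimes_BR_v$ is exact for all $v:\Spec B$, then $C$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
A finitely presented module on $b$ generators is zero if and only if the $b$-minors of its presentation generate the unit ideal. Over $R$ this is an open condition, and over $B$ it can be checked at the points of $\Spec B$. So in both cases the last differential is surjective. Splitting it off leaves a shorter complex of finite projective modules satisfying the same hypothesis. The argument applies to such complexes too, and we conclude by induction.
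\end{proof}

\begin{lemma}\label{compact-perfect}
Let $K$ be a bounded complex of flat $R$-modules in degrees $\ge0$ which is compact in $D(R)$. Let $n\ge0$, and assume $H^i(K)=0$ for $i>n$. Then $K$ is isomorphic in $D(R)$ to a finite free complex in degrees $0,\dots,n$.
\end{lemma}

\begin{proof}
For a module $N$ we have $\Hom(K,N[-n])=\Hom_R(H^n(K),N)$. Write $H^n(K)$ as a filtered colimit of finitely presented modules. By compactness it is a retract of one of them, so it is finitely presented.

If $n=0$, the bounded exact sequence $0\to H^0(K)\to K^0\to K^1\to\cdots$ shows that $H^0(K)$ is flat. A finitely presented flat module over a local ring is finite free \cite[Chapters VIII and IX]{LQ}.

If $n>0$, choose a chain map $R^a[-n]\to K$ which is surjective on $H^n$. Its cone satisfies the hypotheses for $n-1$, so it is isomorphic to a finite free complex $C$ in degrees $0,\dots,n-1$. Then $K[1]$ is the cone of a morphism $C\to R^a[1-n]$, which is a chain map by (D2).
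\end{proof}

\section{The diagonal of a smooth scheme}\label{sec-diagonal}

In this section $X$ is smooth of dimension $n$, and it need not be proper. We construct the duality map and show that it is bijective for families of points.

\subsection{Koszul complexes on a chart}

We write $\Kos(B;f_1,\dots,f_l)$ for the Koszul complex over a ring $B$, placed in degrees $-l,\dots,0$. Its cohomology is killed by the $f_i$, and its $B$-linear dual is isomorphic to its shift by $[-l]$. We call the sequence \emph{Koszul-regular} if the complex is exact in negative degrees.

\begin{lemma}\label{chart}
Let $\Spec A$ be a chart and let $B$ be a commutative $R$-algebra.
\begin{enumerate}[(i)]
\item $A$ is flat over $R$.
\item For $y:B^m$ there is a $B$-linear quasi-isomorphism $\Kos(B;p(y))\to\Kos(A\otimes B;x-y)$, which remains one after any change of the ring $B$.
\item Let $y:B^m$ satisfy $p(y)=0$. There is $h:A\otimes B$, with $h(y)$ invertible in $B$, such that in $(A\otimes B)_h$ the ideal $(x-y)$ is generated by the Koszul-regular sequence $t-t(y)$ of length $n$.
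\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{jacobian} over the ring $B[t]$, the complex $\Kos(B[x];p)$ is a resolution of $A\otimes B$.

(i) Take for $B$ the square-zero extension $R\oplus N$. This shows that the free resolution $\Kos(R[x];p)$ of $A$ stays a resolution after tensoring with any module $N$.

(ii) In the universal case $B=R[y]$, the source is a finite free resolution of the $B$-module $A$, and the target is a bounded flat resolution of it. So there is a quasi-isomorphism from the first to the second. Now use (D3).

(iii) Let $x'$ and $y'$ denote the first $m-n$ coordinates. Taylor expansion gives
\[p(x)=M(x)\,(x'-y')+M'(x)\,(t-t(y)),\]
where $M(y)$ is the invertible Jacobian matrix. Put $h=\det M$. After inverting $h$ in $A\otimes B$, the entries of $x'-y'$ lie in the ideal $(t-t(y))$. Moreover $\Kos(A\otimes B;t-t(y))$ is quasi-isomorphic to $\Kos(B[x];p,t-t(y))$, which is exact in negative degrees by Lemma~\ref{jacobian}.
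\end{proof}

\subsection{The class of the diagonal}

Let $\cO_\Delta$ be the sheaf on $X\times X$ with $\cO_\Delta(U\times U')=\cO(U\cap U')$. Apply Lemma~\ref{chart}(iii) to a chart $U=\Spec A$, with $B=A$ and the tautological point. We get an affine open $D(h)\subseteq U\times U$ containing the diagonal of $U$. On it, $\cO_\Delta$ is resolved by the Koszul complex of $s=t\otimes1-1\otimes t$. Sending the generator in degree $-n$ to $dt$ defines a morphism $\cO_\Delta\to\pr_1^*\omega[n]$ on $D(h)$, which we call the \emph{Koszul class}.

\begin{lemma}\label{diagonal}
There is a unique $\xi:\cO_\Delta\to\pr_1^*\omega[n]$ in $D(X\times X)$ which restricts to the Koszul class for every chart. It is represented by a roof
\[\cO_\Delta\xleftarrow{\ \sim\ }\cK\longrightarrow\pr_1^*\omega[n],\]
where $\cK$ is bounded and each $\cK^k(U\times U')$ is flat over $\cO(U')$.
\end{lemma}

\begin{proof}
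Cover $X\times X$ by finitely many opens $D(h)$ as above and finitely many affine opens which miss the diagonal. On an intersection of members of this cover, $\cO_\Delta$ is zero or has a Koszul resolution of length $n$. There $\Hom(\cO_\Delta,\pr_1^*\omega[k])$ vanishes for $k<n$, and for $k=n$ it consists of the sections of $\pr_1^*\omega\otimes\cO_\Delta$. The \v Cech resolution of $\pr_1^*\omega$ then shows that a global morphism of degree $n$ is the same as a family of local ones which agree on overlaps.

Consider two charts, with sequences $s$ and $\tilde s$. On the overlap, $\tilde s=Ms$ for some matrix $M$. This matrix induces a map from the Koszul resolution for $\tilde s$ to the one for $s$, which is multiplication by $\det M$ in degree $-n$. Differentiating $\tilde s=Ms$ in the first variable gives $d\tilde t=\det M\cdot dt$ on the diagonal. So the two Koszul classes agree. Since any further chart can be added to the cover, this proves the first claim.

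Call a sheaf on $X\times X$ \emph{relatively flat} if it has the flatness property in the statement. This holds for $\cO_\Delta$, and for flat sheaves by Lemma~\ref{chart}(i). Let $G$ and $G'$ be sheaves, with $G$ relatively flat. We show by induction on $k$ that any morphism $G\to G'[k]$ is a chain map on a bounded relatively flat resolution of $G$. For $k=0$ it is a map of sheaves. For $k>0$ it is killed by an epimorphism $\cK^0\to G$: take the cocycles of degree $0$ in a roof. By Lemma~\ref{flat-cover} we may assume that $\cK^0$ is flat. The kernel $G_1$ is relatively flat, and our morphism comes from a morphism $G_1\to G'[k-1]$. We splice the resolution of $G_1$ given by induction with $\cK^0$.
\end{proof}

\subsection{The duality map}

Fix a roof as in Lemma~\ref{diagonal} and a finite affine cover of $X$, with intersections $U_J$. Write $\Ch F=\Ch(X,F)$. For a complex of $R$-modules $N$ put
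\[N^!=\omega[n]\otimes_RN .\]
For a complex of sheaves $F$ on $X$, let $\Phi_\cK(F)$ be the complex of sheaves whose value on $U$ is the total \v Cech complex with terms
\[\cK(U\times U_J)\otimes_{\cO(U_J)}F(U_J).\]
With $\cO_\Delta$ in place of $\cK$ this formula gives $\cC_X(F)$, and with $\pr_1^*\omega[n]$ it gives $(\Ch F)^!$. So we have natural chain maps
\[F\xrightarrow{\ \sim\ }\cC_X(F)\xleftarrow{\ \sim\ }\Phi_\cK(F)\longrightarrow(\Ch F)^! ,\]
the middle one being a quasi-isomorphism by (D3). We call the resulting morphism $\eta_F:F\to(\Ch F)^!$.

We need this with parameters. For an associative $R$-algebra $\Lambda$, let $D(X,\Lambda)$ be the derived category of sheaves on $X$ with an $R$-linear left action of $\Lambda$. The constructions above give functors $\Ch:D(X,\Lambda)\to D(\Lambda)$ and $(-)^!:D(\Lambda)\to D(X,\Lambda)$, and a natural transformation $\eta$.

\begin{remark}\label{coefficients}
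Let $M$ be a bounded complex of $(\Lambda',\Lambda)$-bimodules over $R$ which are flat over $\Lambda$. The formulas show that $M\otimes_\Lambda-$ commutes with $\Ch$, with $(-)^!$ and with $\eta$. This applies in particular to shifts and to restriction of scalars.
\end{remark}

\begin{definition}
For $F$ in $D(X,\Lambda)$ and $N$ in $D(\Lambda)$, the \emph{duality map} is
\[\delta_{F,N}:\Hom(\Ch F,N)\to\Hom(F,N^!),\qquad u\mapsto u^!\circ\eta_F .\]
We say that $F$ is \emph{good} if it is compact and $\delta_{F,N}$ is bijective for all $N$.
\end{definition}

By the five lemma, anything built from good objects is good.

\subsection{Families of points are good}

For $y:X$, let $\cO_y$ be the sheaf $U\mapsto R^{y\in U}$. It equals $j_*R_y$ for any affine open $j:U\to X$ containing $y$, and $R\to\Ch\cO_y$ is a quasi-isomorphism. So $\eta_{\cO_y}$ is a morphism $\xi_y:\cO_y\to\omega[n]$.

\begin{lemma}\label{point}
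The morphism $\xi_y$ does not depend on any choices, and $\delta_{\cO_y,R[k]}$ is bijective for all $k$.
\end{lemma}

\begin{proof}
The complex $\Phi_\cK(\cO_y)$ is the \v Cech resolution of $\cK|_{X\times\{y\}}$ for the cover of the point by the propositions $y\in U_a$. So $\xi_y$ is given by the restriction of our roof to $X\times\{y\}$.

Take a chart containing $y$. On $D(h)$, the Koszul resolution maps to $\cK$ by (D2), and the composite to $\pr_1^*\omega[n]$ is homotopic to the Koszul class. Restrict these maps and homotopies to the affine open $U'=\{x\mid(x,y)\in D(h)\}$, which contains $y$. We find that on $U'$, the morphism $\xi_y$ is the map $\Kos(\cO(U');t-t(y))\to\omega(U')[n]$ sending the generator to $dt$.

By Lemma~\ref{excision} with $W=\{x\mid x\neq y\}$, the module $\Hom(\cO_y,\omega[n+k])$ can be computed on $U'$ with this resolution. It is zero for $k\neq0$, and free on $\xi_y$ for $k=0$. This proves bijectivity. The description of $\xi_y$ involves neither the roof nor the cover, and it holds for every chart containing $y$.
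\end{proof}

\begin{definition}
The \emph{class of the point} $y$ is the composite $[y]:\cO\to\cO_y\xrightarrow{\xi_y}\omega[n]$, viewed as an element of $H^n(X,\omega)$.
\end{definition}

\begin{proposition}\label{local-duality}
Let $j:U=\Spec A\to X$ be a chart, let $B$ be a finitely presented algebra, and let $y:B^m$. Then $F=j_*\Kos(A\otimes B;x-y)$ is good in $D(X,B)$.
\end{proposition}

\begin{proof}
Write $M=\Kos(A\otimes B;x-y)$ and $V=\Spec B$. Consider the set of $(z,v):X\times V$ such that $p(y(v))=0$ and $z$ is the point $y(v)$ of $U$. It is closed because $X$ is separated. Its complement and $U\times V$ cover $X\times V$, and $M$ is exact on their intersection. So Lemma~\ref{excision} gives
\begin{equation}\label{hom-koszul}
\Hom(F,G)=H^0\Hom^\bullet_{A\otimes B}(M,G(U)).
\end{equation}
In particular $F$ is compact.

Let $C=\Kos(B;p(y))$. By Lemma~\ref{chart}(ii) we have quasi-isomorphisms $C\to M\to\Ch F$. So the source of $\delta_{F,N}$ is $\Hom(C,N)$. By \eqref{hom-koszul}, self-duality of $M$ and $\omega(U)\cong A$, its target is
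\[H^0(M[n-m]\otimes_BN)=H^0(C[n-m]\otimes_BN)=\Hom(C',N),\]
where $C'$ is the dual of $C[n-m]$. By the Yoneda lemma, $\delta_{F,-}$ is induced by a chain map $C'\to C$. We must show that its cone $C''$ is exact. By Lemma~\ref{pointwise}(ii) for the dual of $C''$, it suffices to show that $\Hom^\bullet_B(C'',R_v)$ is exact for each $v:V$. This says that $\delta_{F,R_v[k]}$ is bijective for all $k$, and it is a $\neg\neg$-stable goal by Lemma~\ref{pointwise}(i).

Let $F_v=j_*\Kos(A;x-y(v))$. Restriction of scalars along $v$, followed by composition with $F\to F_v$, gives the vertical maps of a commutative square
\[\begin{tikzcd}
\Hom_{D(R)}(\Ch F_v,R[k])\ar[r,"\delta"]\ar[d]&\Hom_{D(X)}(F_v,R[k]^!)\ar[d]\\
\Hom_{D(B)}(\Ch F,R_v[k])\ar[r,"\delta"]&\Hom_{D(X,B)}(F,R_v[k]^!).
\end{tikzcd}\]
The left map is bijective because $C\otimes_BR_v\to\Ch F_v$ is a quasi-isomorphism. The right map is bijective by \eqref{hom-koszul} for $F$ and for $F_v$. It remains to treat the top map, and we may distinguish two cases.

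If $p(y(v))\neq0$, the entries of $x-y(v)$ generate the unit ideal of $A$, so $F_v$ is exact. If $p(y(v))=0$, then $y(v)$ is a point of $U$. Take $h$ as in Lemma~\ref{chart}(iii) for this point. Inverting $h$ does not change the cohomology of $\Kos(A;x-y(v))$, on which $h$ acts by a unit of $R$. Over $A_h$, elementary operations turn the sequence $x-y(v)$ into $(0,\dots,0,t-t(y(v)))$. So $F_v$ is isomorphic to a finite sum of shifts of $\cO_{y(v)}$, and Lemma~\ref{point} applies.
\end{proof}

\section{From points to proper schemes}\label{sec-proper}

Now let $X$ be smooth of dimension $n$ and proper, and let $E$ be a vector bundle on $X$. The aim of this section is to show that $E$ is good.

Choose charts $U_1,\dots,U_r$, with $r\geq1$, which cover $X$ and on which $E$ is trivial. They need not be related to the cover defining $\Ch$. After adding variables, they are all given by closed embeddings $\varphi_i:U_i\to\A^m$ for the same $m>r$. We view $\A^m$ as an open subset of $\bP^m$.

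\subsection{The top class is supported on graphs}

Define subsets of $X\times\bP^m$ by
\begin{align*}
\Gamma_i&=\{(x,y)\mid x\in U_i\text{ and }y=\varphi_i(x)\},\\
\Omega_i&=(U_i\times\bP^m)\cup(X\times\A^m),\\
W_i&=\{z\in\Omega_i\mid z\notin\Gamma_i\}.
\end{align*}
The graph $\Gamma_i$ is closed in $U_i\times\bP^m$ because $\bP^m$ is separated. It is closed in $X\times\A^m$ because $\varphi_i$ is a closed embedding and $X$ is separated. Hence $W_i$ is open.

\begin{lemma}\label{vanishing}
For every vector bundle $G$ on $\Omega_i$, the restriction $H^m(\Omega_i,G)\to H^m(W_i,G)$ is zero.
\end{lemma}

\begin{proof}
We drop the index $i$ and the coefficients $G$. The two opens defining $\Omega$ meet in the affine scheme $U\times\A^m$, and $H^{m-1}(U\times\A^m)=0$ since $m\geq2$. Also $H^m(X\times\A^m)=0$, since this scheme is covered by $r<m$ affine opens. By Mayer--Vietoris, the restriction $\rho:H^m(\Omega)\to H^m(U\times\bP^m)$ is injective.

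Put $W'=W\cap(U\times\bP^m)$ and $W''=W\cap(U\times\A^m)$. We have two covers
\[\Omega=W\cup(U\times\A^m),\qquad U\times\bP^m=W'\cup(U\times\A^m),\]
both with intersection $W''$. If $\partial:H^{m-1}(W'')\to H^m(\Omega)$ is the boundary map of the first, then $\rho\partial$ is the boundary map of the second.

In homogeneous coordinates $[y_0:\dots:y_m]$, the scheme $W'$ is covered by the $m$ opens $y_k\neq\varphi(x)_k\,y_0$, for $1\le k\le m$. Each of them is isomorphic to $U\times\A^m$, so $H^m(W')=0$. Since also $H^m(U\times\A^m)=0$, the map $\rho\partial$ is surjective. As $\rho$ is injective, $\partial$ is surjective. Classes in the image of $\partial$ vanish on $W$.
\end{proof}

Let $Y=(\bP^m)^r$, with points $y=(y_1,\dots,y_r)$. Consider the open subset
\[W=\{(x,y):X\times Y\mid (x,y_i)\in W_i\text{ for some }i\}.\]
Put $Y_i=\{y\mid y_i\in\A^m\}$ for $1\le i\le r$, and $Y_0=\{y\mid (x,y)\in W\text{ for all }x:X\}$.

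\begin{lemma}\label{cover-Y}
The subsets $Y_0,Y_1,\dots,Y_r$ form an open cover of $Y$.
\end{lemma}

\begin{proof}
The subset $Y_0$ is open because $X$ is proper, and the others are clearly open. So we may argue by cases, and assume that $y_i\notin\A^m$ for all $i$. Any $x:X$ lies in some $U_i$. Then $y_i\neq\varphi_i(x)$, so $(x,y_i)\in W_i$. Hence $y\in Y_0$.
\end{proof}

The \v Cech complexes of $\cO$ and $\cO(-m-1)$ for the standard cover of $\bP^m$ have cohomology $R$, in degree $0$ and in degree $m$ respectively. This is the usual computation by monomials \cite[\S2.1]{EGA3}, which is explicit and works over any ring.

Let $L_i$ be the pullback of $\cO(-m-1)$ along the $i$-th projection of $Y$, and let $c_i:\cO\to L_i[m]$ be the pullback of a generator. Put $L=L_1\otimes\dots\otimes L_r[mr]$, and let
\[c=c_1\cdots c_r:\cO_Y\to L\]
be the product. Tensoring the \v Cech resolutions of the $r$ factors shows that $\cO_Y$ and $L$ both have cohomology $R$ in degree $0$ and none elsewhere, with generators $1$ and $c$.

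\begin{proposition}\label{factor}
The pullback of $c$ to $X\times Y$ factors through $\cT_W\otimes\pr_Y^*L$.
\end{proposition}

\begin{proof}
We omit pullbacks from the notation. Let $\cT_i$ be the complex $\cT$ of the open subset $\{(x,y)\mid(x,y_i)\in W_i\}$. By Lemma~\ref{vanishing}, $c_i$ vanishes on this subset. By Lemma~\ref{supports}(iii), it lifts to $\gamma_i:\cO\to\cT_i\otimes L_i[m]$. Tensoring $\gamma_2$ with the bounded flat complex $\cT_1\otimes L_1[m]$ and composing with $\gamma_1$ gives a lift of $c_1c_2$. Continuing in this way we lift $c$ to $\cT_1\otimes\dots\otimes\cT_r\otimes L=\cT_W\otimes L$.
\end{proof}

\subsection{Approximation by good objects}

Locally on $Y$, the complex $\cT_W$ will turn out to be a colimit of good objects. To avoid gluing these objects, we replace sheaves on $Y$ by diagrams of modules.

By Lemma~\ref{cover-Y} there is a finite affine cover $(V_a)$ of $Y$ such that each $V_a$ lies in one of $Y_0,\dots,Y_r$ and trivializes all the $L_i$. For a non-empty finite set $J$ of indices put $B_J=\cO(V_J)$. This ring is flat over $R$.

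A \emph{diagram} is a family of $B_J$-modules $M_J$ with compatible $B_J$-linear maps $M_J\to M_{J'}$ for $J\subseteq J'$. There is no quasi-coherence condition. Diagrams are the left modules over the algebra
\[\Lambda=\bigoplus_{J\subseteq J'}B_{J'}\,e_{J'J},\]
in which the $e_{J'J}$ multiply as matrix units and coefficients are multiplied after restriction. A complex of sheaves $G$ on $X\times Y$ gives an object $G^\flat$ of $D(X,\Lambda)$, whose component $G_J$ is the restriction of $G$ to $X\times V_J$. In the same way, a complex on $Y$ gives an object of $D(\Lambda)$. The functor $(-)^\flat$ is exact.

Taking the $J$-th component has an exact left adjoint $\Ind_J=\Lambda e_{JJ}\otimes_{B_J}-$. The component of $\Ind_JF$ at $J'$ is $B_{J'}\otimes_{B_J}F$ if $J\subseteq J'$, and zero otherwise.

\begin{lemma}\label{induction}
\begin{enumerate}[(i)]
\item The functor $\Ind_J:D(X,B_J)\to D(X,\Lambda)$ preserves compact objects and good objects.
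\item For every complex $G$ on $X\times Y$, the object $G^\flat$ is built from the $\Ind_JG_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Taking the $J$-th component commutes with filtered colimits, so its left adjoint preserves compactness. It also commutes with $\Ch$, $(-)^!$ and $\eta$. Hence the adjunction identifies $\delta_{\Ind_JF,N}$ with $\delta_{F,N_J}$.

(ii) Consider the finite complex
\[\cdots\to\bigoplus_{|J|=2}\Ind_JG_J\to\bigoplus_{|J|=1}\Ind_JG_J\to G^\flat\to0\]
with the alternating differential. Its component at $J'$ is the tensor product of $G_{J'}$ with the augmented chain complex of the simplex on $J'$. So it is exact.
\end{proof}

\begin{definition}
An object $T$ of $D(X,\Lambda)$ is \emph{approximable} if every morphism from a compact object to $T$ factors through a good object.
\end{definition}

A filtered colimit of good complexes is approximable, by the definition of compactness.

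\begin{lemma}\label{approx-cone}
Anything built from approximable objects is approximable.
\end{lemma}

\begin{proof}
Shifts and isomorphisms are clear. Let $T'\to T\to T''$ be a distinguished triangle with $T'$ and $T''$ approximable, and let $F\to T$ have compact source. The composite $F\to T''$ factors through a good object $S''$. Complete $F\to S''$ to a triangle $F'\to F\to S''$, and extend the given maps to a morphism of triangles. Since $F'$ is compact, $F'\to T'$ factors through a good object $S'$.

Let $S$ be the homotopy pushout of $F\leftarrow F'\to S'$. The maps $F\to T$ and $S'\to T$ agree on $F'$, so $F\to T$ factors through $S$. The octahedral axiom gives a triangle $S'\to S\to S''$, so $S$ is good.
\end{proof}

\begin{proposition}\label{approx}
Let $G=\pr_X^*E\otimes\cT_W\otimes\pr_Y^*L$. Then $G^\flat$ is approximable.
\end{proposition}

\begin{proof}
The functor $\Ind_J$ commutes with colimits. By Lemmas~\ref{induction} and~\ref{approx-cone}, it is therefore enough to show that each $G_J$ is isomorphic in $D(X,B_J)$ to a filtered colimit of good complexes. If $V_J\subseteq Y_0$, then $X\times V_J\subseteq W$ and $G_J$ is exact.

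Suppose that $V_J\subseteq Y_i$ with $i\geq1$. Write $B=B_J$ and $j:U_i=\Spec A\to X$. The $i$-th projection $V_J\to\A^m$ is an element $y_i:B^m$. A point $(x,y)$ of $X\times V_J$ lies in $W$ as soon as $(x,y_i)\notin\Gamma_i$. This has two consequences. First, $X\times V_J$ is covered by $U_i\times V_J$ and $W$. Second, we can write
\[W\cap(U_i\times V_J)=D(g_1,\dots,g_l)\]
with a list $g$ in $A\otimes B$ which begins with the $m$ entries of $x-y_i$. By Lemmas~\ref{excision}(i) and~\ref{supports}(i), and since $E$ and the $L_i$ are trivial here, $G_J$ is isomorphic to a finite sum of shifts of
\[j_*\bigotimes_{a=1}^l\big(A\otimes B\to(A\otimes B)_{g_a}\big)=\varinjlim_k\ j_*\Kos(A\otimes B;g_1^k,\dots,g_l^k)[-l].\]
Appending an element to a sequence replaces its Koszul complex by the cone of an endomorphism. So $\Kos(g)$ is built from $\Kos(x-y_i)$. The triangles $\Kos(f)\to\Kos(ff')\to\Kos(f')$ show that $\Kos(g_1^k,\dots,g_l^k)$ is built from $\Kos(g)$. Hence all terms of the colimit are good by Proposition~\ref{local-duality}.
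\end{proof}

\subsection{Vector bundles are good}

\begin{theorem}\label{good}
For a vector bundle $E$ on a smooth proper scheme of dimension $n$, the map $\delta_{E,N}$ is bijective for every $N$ in $D(R)$.
\end{theorem}

\begin{proof}
All tensor products in this proof are over $R$. The object $E\otimes\cO_Y^\flat=(\pr_X^*E)^\flat$ is compact by Lemmas~\ref{supports}(ii) and~\ref{induction}. By Propositions~\ref{factor} and~\ref{approx}, the morphism $E\otimes c^\flat$ factors as
\[E\otimes\cO_Y^\flat\xrightarrow{\ a\ }F\xrightarrow{\ b\ }E\otimes L^\flat\]
with $F$ good in $D(X,\Lambda)$.

Let $\Ch_Y$ be the functor sending a diagram $(M_J)$ to its \v Cech complex. It is given by tensoring with a bounded complex whose terms are sums of the projective right modules $e_{JJ}\Lambda$. So Remark~\ref{coefficients} applies to $\Ch_Y$, as it does to $-\otimes L^\flat$. The classes $1$ and $c$ give quasi-isomorphisms of bounded flat complexes
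\[R\to\Ch_Y\cO_Y^\flat,\qquad R\to\Ch_YL^\flat,\]
under which $\Ch_Y(c^\flat)$ becomes the identity of $R$. We obtain a commutative diagram
\[\begin{tikzcd}[column sep=large]
\Hom(\Ch E,N)\ar[r]\ar[d,"\delta"]&\Hom(\Ch F,N\otimes L^\flat)\ar[r]\ar[d,"\delta"]&\Hom(\Ch E,N)\ar[d,"\delta"]\\
\Hom(E,N^!)\ar[r]&\Hom(F,N^!\otimes L^\flat)\ar[r]&\Hom(E,N^!).
\end{tikzcd}\]
The lower maps are $u\mapsto(u\otimes L^\flat)\circ b$ and $w\mapsto\Ch_Y(w\circ a)$. The upper maps are given by the same formulas with $\Ch b$ and $\Ch a$. The lower composite sends $u$ to
\[\Ch_Y\big((u\otimes L^\flat)\circ(E\otimes c^\flat)\big)=(u\otimes\Ch_YL^\flat)\circ(E\otimes\Ch_Y(c^\flat)),\]
which is $u$ under the identifications above. The same computation, with the bounded flat complex $\Ch E$ in place of $E$, shows that the upper composite is the identity. So $\delta_{E,N}$ is a retract of the middle vertical map, which is bijective.
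\end{proof}

\section{Finiteness and duality}\label{sec-theorems}

Throughout this section, $X$ is a smooth proper scheme of dimension $n$.

\subsection{Cohomology is computed by a finite free complex}

\begin{theorem}\label{finiteness}
For every vector bundle $E$ on $X$ there merely is a complex $C^0\to\dots\to C^n$ of finite free modules with a quasi-isomorphism $C\to\Ch E$. In particular $H^i(X,E)=H^i(C)$. So $H^0(X,E)$ is finitely copresented, $H^n(X,E)$ is finitely presented, and $H^i(X,E)=0$ for $i>n$.
\end{theorem}

\begin{proof}
The complex $K=\Ch E$ is bounded and flat, and lies in degrees $\geq0$. By Theorem~\ref{good} and Lemma~\ref{supports}(ii), we have naturally in $N$
\[\Hom(K,N)=H^n\big(\Ch(E^\star\otimes\omega)\otimes_RN\big).\]
Hence $K$ is compact. Moreover $\Hom(K,N[-i])=0$ for every module $N$ and every $i>n$. If $K$ is exact above degree $i$, this group equals $\Hom_R(H^i(K),N)$. By descending induction, $H^i(K)=0$ for $i>n$. Now apply Lemma~\ref{compact-perfect} and (D2).
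\end{proof}

\subsection{Serre duality}

\begin{theorem}\label{serre}
There is a unique linear map $\int:H^n(X,\omega)\to R$ such that $\int[y]=1$ for all $y:X$. For every vector bundle $E$ on $X$ and every $0\le i\le n$, the pairing
\[H^i(X,E)\times H^{n-i}(X,E^\star\otimes\omega)\to R,\qquad(a,v)\mapsto\textstyle\int v\circ a\]
is perfect.
\end{theorem}

\begin{proof}
The statement is a proposition, so we may make the choices defining $\delta$. By Theorem~\ref{good} for $\omega$, there is a unique $\tau:\Ch(\omega[n])\to R$ with $\delta(\tau)=\id_{\omega[n]}$. Put $\int=H^0(\tau)$. For any complex $F$ and any $v:F\to\omega[n]$, naturality of $\eta$ gives
\begin{equation}\label{inverse}
\delta(\tau\circ\Ch v)=\tau^!\circ\eta_{\omega[n]}\circ v=v .
\end{equation}

Take $F=\cO_y$ and $v=\xi_y$. By definition $\xi_y=\delta(\id_R)$, and $\delta_{\cO_y,R}$ is injective by Lemma~\ref{point}. So
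\begin{equation}\label{normalized}
\tau\circ\Ch\xi_y=\id_R,
\end{equation}
which says that $\int[y]=1$.

Next take $F=E[i]$, and let $C$ be as in Theorem~\ref{finiteness}. By \eqref{inverse}, the inverse of the bijection $\delta_{E[i],R}$ is $v\mapsto\tau\circ\Ch v$. This is an isomorphism
\[H^{n-i}(X,E^\star\otimes\omega)\to\Hom(C[i],R)=H^{-i}(C^\star),\]
and $\tau\circ\Ch v$ takes the value $\int v\circ a$ on $a:H^i(C)$. So our pairing is the perfect pairing of Lemma~\ref{dual-exact}.

Finally, the case $E=\omega$ and $i=n$ shows that every linear form on $H^n(X,\omega)$ is $a\mapsto\int fa$ for some $f:X\to R$. Since $f$ acts on $\cO_y$ by the scalar $f(y)$, this form has the value $f(y)$ on $[y]$. This proves uniqueness.
\end{proof}

\subsection{Duality for arbitrary complexes}

\begin{theorem}\label{grothendieck}
The functor $N\mapsto\omega[n]\otimes_RN$ is right adjoint to $\Ch:D(X)\to D(R)$. More precisely, $\delta_{F,N}$ is bijective for all $F$ and $N$.
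\end{theorem}

\begin{proof}
Represent $\tau$ by a roof $\Ch(\omega[n])\leftarrow C\to R$ with $C$ finite free. By (D3), tensoring with $N$ gives a natural morphism $\varepsilon_N:\Ch(N^!)\to N$. Consider the natural endomorphisms $\alpha_N=\varepsilon_N^!\circ\eta_{N^!}$ of $N^!$ and $\beta_F=\varepsilon_{\Ch F}\circ\Ch\eta_F$ of $\Ch F$. For $u:\Ch F\to N$ and $v:F\to N^!$ we have
\[\delta(\varepsilon_N\circ\Ch v)=\alpha_N\circ v,\qquad\varepsilon_N\circ\Ch(\delta u)=u\circ\beta_F .\]
So it suffices to show that $\alpha_N$ and $\beta_F$ are always invertible. Both conditions are stable under shifts, cones, quasi-isomorphisms and filtered colimits.

Over any ring $A$, these operations generate all complexes from the module $A$. Indeed, the free module on a set is a filtered colimit of finite free modules, each module has a canonical free resolution, and each complex is a filtered colimit of bounded ones. For a free resolution the bounded complexes can be taken to be its brutal truncations. Since $\alpha_R=\id$, it follows that all $\alpha_N$ are invertible.

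Every $F\cong\cC_X(F)$ is built from complexes $j_*M$, with $j:\Spec A\to X$ an affine open. So it remains to consider $F=j_*A$. Then $\Ch F\cong A$, and $\beta_F$ is an $R$-linear map $A\to A$. For $y:\Spec A$ we have $\beta_{\cO_y}=\id$ by \eqref{normalized}. Naturality for the evaluation map $j_*A\to\cO_y$ gives $\beta_F(f)(y)=f(y)$ for all $f:A$. By the duality axiom, $\beta_F=\id$.
\end{proof}

\subsection{Residues and Riemann--Roch}

The first corollary is a form of the residue theorem together with its converse.

\begin{corollary}
There is an isomorphism $H^n(X,\omega)\cong(R^X)^\star$ which sends $[y]$ to evaluation at $y$. In particular, a finite sum $\sum_ka_k[y_k]$ vanishes if and only if $\sum_ka_kf(y_k)=0$ for all $f:X\to R$.
\end{corollary}

\begin{proof}
This is Theorem~\ref{serre} for $E=\omega$ and $i=n$, with the formula $\int f[y]=f(y)$ from its proof.
\end{proof}

\begin{definition}
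The \emph{Euler characteristic} of a vector bundle $E$ is the integer $\chi(E)=\sum_i(-1)^i\operatorname{rank}C^i$, where $C$ is a finite free complex isomorphic to $\Ch E$ in $D(R)$.
\end{definition}

Two such complexes are related by a chain map with contractible cone. So $\chi(E)$ is well defined, even though the modules $H^i(X,E)$ need not have a rank.

Now let $n=1$. By Lemma~\ref{chart}(iii), the kernel $\cO(-y)$ of the map of sheaves $\cO\to\cO_y$ is a line bundle. By tensor products, a formal sum of points $D=\sum_kn_ky_k$ defines a line bundle $\cO(D)$. Put $\deg D=\sum_kn_k$ and $g=1-\chi(\cO)$.

\begin{corollary}\label{rr}
Let $X$ be a smooth proper curve and let $D$ be a formal sum of points. There merely is a linear map $\psi:R^a\to R^b$ with
\[\ker\psi\cong H^0(X,\cO(D)),\qquad\ker\psi^\star\cong H^0(X,\omega(-D)),\qquad a-b=\deg D+1-g .\]
\end{corollary}

\begin{proof}
Let $\psi$ be the complex of Theorem~\ref{finiteness} for $\cO(D)$. By Theorem~\ref{serre}, we have $H^0(X,\omega(-D))\cong(\operatorname{coker}\psi)^\star=\ker\psi^\star$. The exact sequence of sheaves $0\to\cO(D-y)\to\cO(D)\to\cO_y\to0$ and the isomorphism $\Ch\cO_y\cong R$ give $\chi(\cO(D))=\chi(\cO(D-y))+1$. By induction, $a-b=\chi(\cO(D))=\deg D+\chi(\cO)$.
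\end{proof}

\appendix
\section{Appendix}

\subsection{Systems with invertible Jacobian}

The following lemma is traditional. Related constructive results are in \cite{Coq1,Coq2}. We give a short constructive proof.

\begin{lemma}\label{jacobian}
Let $B$ be any commutative ring and let $f_1,\dots,f_m$ be elements of $S=B[x_1,\dots,x_m]$. If their Jacobian determinant is invertible modulo $I=(f_1,\dots,f_m)$, then the sequence $f$ is Koszul-regular.
\end{lemma}

\begin{proof}
Consider a cocycle of negative degree. That it is a cocycle, and that the Jacobian is invertible modulo $I$, is expressed by finitely many equations between finitely many elements of $B$. So we may assume that $B$ is a finitely presented $\Z$-algebra.

In such algebras Krull's intersection theorem holds constructively \cite[Chapter VIII, \S\S1--2]{MRR}: if $a$ lies in every power of a finitely generated ideal $I$, then $(1+i)a=0$ for some $i\in I$. These rings are enumerable with decidable equality, so witnesses can be found by search and no choice principle is needed.

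Let $A=S/I$. For each $k\geq 1$, Newton's method gives a solution of $f(z)=T$ in $A[T_1,\dots,T_m]/(T)^k$ which reduces to $x$ modulo $(T)$. This defines a map
\[\theta:S/I^k\to A[T]/(T)^k\qquad\text{with }\theta(f_j)=T_j .\]
For $l<k$, substituting $f$ for $T$ gives a surjection from the forms of degree $l$ in $A[T]$ onto $I^l/I^{l+1}$. Its composite with the map induced by $\theta$ is the identity. So $\theta$ is bijective on graded pieces, hence bijective.

Suppose that $af_j\in(f_1,\dots,f_{j-1})$. Applying $\theta$ shows that $a\in(f_1,\dots,f_{j-1})+I^k$ for all $k$. By Krull's theorem in $S/(f_1,\dots,f_{j-1})$, we have $(1+i)a\in(f_1,\dots,f_{j-1})$ for some $i\in I$. Thus $f$ is a regular sequence, and hence Koszul-regular, in $(1+I)^{-1}S$. The cohomology of $\Kos(S;f)$ is killed by $I$, so this localization does not change it.
\end{proof}

\subsection{Flat sheaves}

The next argument is taken from \cite[Appendix A]{EP}. We repeat it to show that it is constructive.

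\begin{lemma}\label{flat-cover}
Every sheaf $F$ on a separated scheme is a quotient of a flat sheaf.
\end{lemma}

\begin{proof}
Let $j:U\to Z$ be an affine open. Let $M$ be the free $\cO(U)$-module on the set $F(U)$, which is flat, and let $N$ be the kernel of $M\to F(U)$. The pullback $F'$ of $F\to j_*j^*F\leftarrow j_*M$ fits into an exact sequence
\[0\to j_*N\to F'\to F\to0,\]
and $F'(U)=M$ is flat. Suppose that $F$ is flat on an affine open $U'$. On $U\cap U'$, the sheaf $N$ is the kernel of a surjection between flat sheaves, so it is flat. Hence $j_*N$ and $F'$ are flat on $U'$. Now repeat the construction once for each member of a finite affine cover.
\end{proof}

\end{document}
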